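# Bounded Dyson maps for time-dependent Darboux-Crum partners of Hermitian quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a time-dependent Darboux-Crum transformation of any order, with bounded coefficients, produces a non-Hermitian Hamiltonian whose Dyson map and inverse Dyson map are bounded uniformly in time. For a general Hermitian starting point the necessary and sufficient condition involves a Lewis-Riesenfeld invariant and finitely many bound states. For the free particle, with arbitrary seed functions, we reduce it to a lower bound on the intertwining operator and bounds on these states. Whenever it holds we give the Dyson map and the metric in closed form, with a Pöschl-Teller Hamiltonian as the Hermitian counterpart. For sums of exponentials as seeds the criterion becomes a finite rank test. We also find the exact order of growth of the propagator for a family of $\mathcal{PT}$-symmetric wells, in which every exponent between $0$ and $1/2$ occurs.

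## 1 Introduction

The transformations of Darboux and Crum generate new solvable Schrödinger equations from known ones, and they apply to the time-dependent Schrödinger equation (TDSE) as well [1]. Bagrov and Samsonov [2] found the condition under which the new potential is real. Finkel, González-López, Kamran and Rodríguez [3] showed that, at first order, this condition makes the transformation a stationary one up to a change of variables. For general seeds the new potential is complex. Such potentials have been used to model scattering-free oscillating wells [4] and modulated optical waveguides [5, 6].

A complex potential defines a unitary quantum theory once it is equipped with a metric, or equivalently with a Dyson map to a Hermitian system [7, 8]. Cen, Fring and Frith [9] combined the two constructions. They arranged two Hermitian and two non-Hermitian Hamiltonians in a commutative diagram, with intertwining operators related by $L=\eta_1^{-1}\ell\eta_0$. Their Dyson maps come from Ansätze such as $e^{\gamma x}e^{\delta p}$ and are unbounded. When the non-Hermitian partner is built directly from its own seed function, they close the diagram only for $\eta_1=\eta_0$ and under a further constraint.

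The closest result on existence known to us is stationary. For first order transformations on the half-line, Samsonov [10] used the unbounded operator $LL^\dagger$ as a metric and identified spectral singularities as an obstruction. More recently, bounded time-dependent Dyson maps were constructed for a spin-boson model [11], and abstractly on a finite time interval [12]. None of these works decides whether a given time-dependent Darboux partner has a metric that stays bounded and boundedly invertible for all times.

The purpose of this paper is to decide that question at every order and to construct the Dyson map, without an Ansatz, whenever it exists. We assume throughout that the potentials and the coefficients of the intertwining operator are bounded.

In section 2 we derive a criterion for an arbitrary Hermitian starting point. Section 3 contains the main result, Theorem 2, which treats the free particle and closes the commutative diagram. In section 4 we evaluate the criterion for exponential-polynomial seeds and obtain the rank test. Section 5 gives sharp growth rates for deformed Pöschl-Teller wells, and section 6 our conclusions. A localisation lemma is proved in appendix A.

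## 2 Time-dependent Darboux-Crum transformations and Dyson maps

### 2.1 Regular transformations

We write $\partial=\partial_x$ and $p=-i\partial$. The norms of $L^2(\mathbb R)$ and of the Sobolev space $\mathcal H^m$ are $\|\cdot\|$ and $\|\cdot\|_m$. We use the bilinear pairing $(f,g)=\int fg\,dx$, and $A^T$ denotes the transpose of $A$. The space $C_b^\infty$ consists of the functions of $(x,t)\in\mathbb R^2$ that are bounded with all their derivatives. The relation $a\asymp b$ means $ca\le b\le Ca$. Positive constants $c,C$ never depend on position or time.

Let $h_0=p^2+v_0(x,t)$ with real $v_0\in C_b^\infty$. Let $K$ be a space of smooth solutions of $i\partial_tu=h_0u$, called seeds, with a basis $u_1,\dots,u_n$ whose Wronskian $W$ has no zeros. Define

$$
L\phi=\frac{W[u_1,\dots,u_n,\phi]}{W}=\sum_{j=0}^n a_j\partial^j\phi,\qquad H=h_0-2\partial^2\ln W. \tag{2.1}
$$

Then $a_n=1$, and $L(i\partial_t-h_0)=(i\partial_t-H)L$ [1, 9]. We call the transformation *regular* if all $a_j$ lie in $C_b^\infty$, and we assume this from now on.

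The potential in $H$ then lies in $C_b^\infty$. The Dyson series defines invertible propagators $U_0(t,s)$ and $U(t,s)$ for $h_0$ and $H$ on every $\mathcal H^m$. Uniqueness for the TDSE and interpolation give, on $\mathcal H^n$,

$$
U(t,s)L(s)=L(t)U_0(t,s),\qquad \|\phi\|_n\asymp\|L(t)\phi\|+\|\phi\|. \tag{2.2}
$$

We call $\eta(t)$ a *bounded Dyson map* for $H$ if $\sup_t(\|\eta\|+\|\eta^{-1}\|)<\infty$ and $\eta(t)U(t,s)\eta(s)^{-1}$ is unitary for all $t,s$. This is the integrated form of the time-dependent Dyson equation

$$
h_1=\eta H\eta^{-1}+i\dot\eta\,\eta^{-1},\qquad h_1=h_1^\dagger. \tag{2.3}
$$

The metric $\rho=\eta^\dagger\eta$ then defines a conserved norm equivalent to the $L^2$ norm. If such a map exists we call $H$ *quasi-Hermitian*. This is equivalent to

$$
\sup_{t,s}\|U(t,s)\|<\infty, \tag{2.4}
$$

since under (2.4) one may take $\eta(t)=U(0,t)$. On a finite time interval (2.4) always holds, so uniformity in time is the substance of the problem.

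The extra factor $\ell_1(t)^n$ allowed in the intertwining operator of [9] gains nothing here. It multiplies $U(t,s)$ by $\ell_1(t)^n/\ell_1(s)^n$. Testing (2.2) on $e^{ikx}\phi$ with $k\to\infty$ gives $\|U(t,s)\|\ge1$, so the rescaled propagator can obey (2.4) only if $|\ell_1|\asymp1$.

### 2.2 Left and right bound states

Let $w_j=(-1)^{n-j}W[u_1,\dots,\widehat{u_j},\dots,u_n]/W$, where the hat denotes omission. For a smooth $\phi$, define functions $c_j$ by $\partial^m\phi=\sum_jc_j\partial^mu_j$ for $0\le m<n$. Variation of constants gives

$$
\partial c_j=w_jL\phi. \tag{2.5}
$$

Fix a smooth step $\theta(x)$, equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$. Integrating (2.5) for compactly supported $\phi$, and for $\phi=\theta u_k$, yields

$$
L^Tw_j=0,\qquad (w_j,L(\theta u_k))=\delta_{jk}. \tag{2.6}
$$

Thus the $w_j$ form a basis of the solutions of $L^Tw=0$. We choose the basis of $K$ so that $w_1,\dots,w_d$ span the solutions that are square integrable at $t=0$.

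Next define

$$
\psi_j=L(\theta u_j+r_j),\qquad r_j(t)=i\int_0^tU_0(t,\tau)\big(\theta''u_j+2\theta'\partial u_j\big)(\tau)\,d\tau. \tag{2.7}
$$

The function $\theta u_j+r_j$ solves the TDSE for $h_0$. Moreover $r_j$ lies in every $\mathcal H^m$ and $L(\theta u_j)$ has compact support. Hence $\psi_j(t)=U(t,0)\psi_j(0)$. We call $w_j$ and $\psi_j$, for $j\le d$, the left and right bound states.

**Lemma 1.** *For every $t$, the functions $w_1,\dots,w_d$ are a basis of the annihilator of $\operatorname{Ran}L(t)$ in $L^2$. They satisfy $w_j(t)=U(s,t)^Tw_j(s)$ and $(w_j,\psi_k)=\delta_{jk}$.*

*Proof.* The annihilator consists of the square integrable solutions of $L(t)^Tw=0$. By (2.2), $U(s,t)^T$ maps the annihilator at time $s$ onto the one at time $t$. It also preserves the pairings with $\psi_1,\dots,\psi_n$. If $w=\sum_{j\le n}b_jw_j$ is in the annihilator, then $(w,Lr_k)=0$, and (2.6) gives $(w,\psi_k)=b_k$. So the coefficients $b_k$ are preserved. ∎

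Every $g\in L^2$ therefore has a unique decomposition

$$
g=g_0+\sum_{j\le d}(w_j,g)\,\psi_j,\qquad g_0\in\overline{\operatorname{Ran}L(t)}, \tag{2.8}
$$

and the evolution respects it.

### 2.3 A criterion from Lewis-Riesenfeld invariants

By a Lewis-Riesenfeld invariant [13] of $h_0$ we mean a family of non-negative quadratic forms $I_t$ on $\mathcal H^n$ with $I_t[U_0(t,s)\phi]=I_s[\phi]$. When $H$ is Hermitian, $L^\dagger L$ is such an invariant [2]. For non-Hermitian $H$, what matters is whether it is comparable to one.

**Theorem 1.** *$H$ is quasi-Hermitian if and only if*

- **(a)** *$h_0$ has an invariant with $I_t[\phi]\asymp\|L(t)\phi\|^2$, and*
- **(b)** *$\sup_t(\|w_j(t)\|+\|\psi_j(t)\|)<\infty$ for all $j\le d$.*

*Proof.* Assume (2.4). Then $I_t[\phi]=\|L(0)U_0(0,t)\phi\|^2=\|U(0,t)L(t)\phi\|^2$ satisfies (a), and (b) follows from Lemma 1.

Conversely, (b) gives $\|g\|^2\asymp\|g_0\|^2+\sum_j|(w_j,g)|^2$ in (2.8). By (a), the form $L\phi\mapsto I_t[\phi]$ is well defined and extends to a form $\tilde I_t[g_0]\asymp\|g_0\|^2$ on the closure of the range. Then

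$$
\langle g,\rho(t)g\rangle=\tilde I_t[g_0]+\sum_{j\le d}|(w_j,g)|^2
$$

is conserved and comparable to $\|g\|^2$. This implies (2.4). ∎

The proof shows that the $\psi_j$ may be replaced by any square integrable solutions with $(w_j,\psi_k)=\delta_{jk}$. The same freedom applies in Theorem 2.

By (2.2), condition (a) forces $U_0$ to be uniformly bounded on $\mathcal H^n$. A Hermitian system with unbounded growth of this Sobolev norm therefore has no regular quasi-Hermitian partner of order $n$.

## 3 Closing the commutative diagram for the free particle

From now on $h_0=p^2$. Up to a time-dependent constant or mass, this is the Hermitian counterpart of both starting Hamiltonians in [9].

Suppose that $K$ contains a plane wave $e^{iqx-iq^2t}$ with $q\in\mathbb R$. Then $L=L'(\partial-iq)$, where $L'$ is regular, has seed space $(\partial-iq)K$ and produces the same $H$. We may therefore assume that $K$ is *reduced*, meaning that it contains no such wave.

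As Hermitian counterpart we use the Pöschl-Teller Hamiltonian, with a Darboux-Crum operator of order $n$:

$$
h_1=p^2-d(d+1)\operatorname{sech}^2x,\qquad \ell=(\partial-d\tanh x)\cdots(\partial-\tanh x)(\partial+1)^{n-d}. \tag{3.1}
$$

The standard factorisation [14] gives $\ell p^2=h_1\ell$ and

$$
\ell^\dagger\ell=R(p):=(1+p^2)^{n-d}\prod_{j=1}^d(p^2+j^2).
$$

The orthogonal complement of $\operatorname{Ran}\ell$ is spanned by the orthonormal bound states $\varphi_1,\dots,\varphi_d$ of $h_1$, with $h_1\varphi_j=-j^2\varphi_j$.

**Theorem 2.** *Let $L$ be a regular, reduced transformation of $p^2$, of any order and with arbitrary seeds. Then $H$ is quasi-Hermitian if and only if (b) holds and*

$$
\|L(t)\phi\|\ge c\|\phi\|\quad\text{for all }t\in\mathbb R,\ \phi\in\mathcal H^n. \tag{3.2}
$$

*In that case a bounded Dyson map from $H$ to $h_1$, and its metric, are given by*

$$
\eta^{-1}=L\,R(p)^{-1}\ell^\dagger+\sum_{j\le d}e^{-ij^2t}|\psi_j\rangle\langle\varphi_j|,\qquad
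\rho^{-1}=L\,R(p)^{-1}L^\dagger+\sum_{j\le d}|\psi_j\rangle\langle\psi_j|. \tag{3.3}
$$

*Moreover $L=\eta^{-1}\ell$.*

Thus every quasi-Hermitian partner fits into a commutative diagram of the type proposed in [9], with bounded horizontal maps:

$$
\begin{array}{ccc}
p^2&\xrightarrow{\ \ 1\ \ }&p^2\\
{\scriptstyle L}\big\downarrow&&\big\downarrow{\scriptstyle \ell}\\
H&\xrightarrow{\ \ \eta\ \ }&h_1
\end{array}
$$

*Proof of sufficiency.* By (2.2) and (3.2) we have $\|L\phi\|\asymp\|\phi\|_n\asymp\|\ell\phi\|$. In particular $\operatorname{Ran}L$ is closed. Using (2.8), define

$$
\eta(t)\Big[L(t)\phi+\sum_jb_j\psi_j(t)\Big]=\ell\phi+\sum_jb_je^{ij^2t}\varphi_j.
$$

By (b), this is a bijection of $L^2$ that is uniformly bounded together with its inverse. Checking each summand gives

$$
\eta(t)U(t,s)=e^{-i(t-s)h_1}\eta(s).
$$

The map $\eta(t)$ preserves $\mathcal H^2$, so differentiation gives (2.3) on that space. Formula (3.3) follows from $\ell^\dagger\ell=R(p)$ and $\ell^\dagger\varphi_j=0$.

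*Proof of necessity.* Condition (b) is part of Theorem 1. To prove (3.2), note that (2.2) and (2.4) give

$$
\|L(t)e^{-itp^2}\phi\|\asymp\|L(0)\phi\|. \tag{3.4}
$$

We show in three steps that the right side is comparable to $\|\phi\|_n$. Let $\phi$ be a Schwartz function, let $\hat\phi$ be its unitary Fourier transform, and put $\sigma(x,t;k)=\sum_ja_j(x,t)(ik)^j$.

*Step 1: translation invariance.* By [15, Theorem IX.31],

$$
e^{-itp^2}\phi-(2it)^{-1/2}e^{ix^2/4t}\hat\phi(x/2t)\to0\quad\text{in }L^2\text{ as }t\to\infty.
$$

Applying this to each $\partial^j\phi$, and using that the $a_j$ are bounded, we find

$$
\|L(t)e^{-itp^2}\phi\|^2=\int|\sigma(2kt,t;k)|^2|\hat\phi(k)|^2dk+o(1).
$$

The integral does not change when $\phi$ is replaced by $\phi_y=\phi(\cdot-y)$. Letting $t\to\infty$ in (3.4) therefore gives

$$
\|L(0)\phi_y\|\asymp\|L(0)\phi\|, \tag{3.5}
$$

with constants independent of $y$ and $\phi$.

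*Step 2: averaging.* Choose a sequence $Y\to\infty$ along which the means of all products $\bar a_ja_l(y,0)$ over $|y|\le Y$ converge. Shifting $y$ by a fixed $x$ does not alter these limits. Average the square of (3.5) over $|y|\le Y$ and use dominated convergence. This gives

$$
\|L(0)\phi\|^2\asymp\int P(k)|\hat\phi(k)|^2dk,\qquad P(k)=\lim\frac1{2Y}\int_{-Y}^Y|\sigma(y,0;k)|^2dy. \tag{3.6}
$$

Here $P$ is a non-negative monic polynomial of degree $2n$.

*Step 3: $P$ has no real zero.* Suppose $P(q)=0$. Then $P(k)\le C(k-q)^2(1+k^2)^{n-1}$. For $\phi^\varepsilon=e^{iqx-\varepsilon^2x^2}$, the integral in (3.6) is $O(\varepsilon)$. By (3.4), $L(t)e^{-itp^2}\phi^\varepsilon\to0$ in $L^2$ for each $t$.

On the other hand, $e^{-itp^2}\phi^\varepsilon$ converges pointwise, with its $x$-derivatives, to $e^{iqx-iq^2t}$. By Fatou's lemma, $L(t)$ annihilates this wave for every $t$. The wave thus equals $\sum_jb_j(t)u_j$, and the TDSE forces the $b_j$ to be constant. This contradicts the assumption that $K$ is reduced.

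Hence $P\asymp(1+k^2)^n$, so that $\|L(0)\phi\|\asymp\|\phi\|_n$. Since $e^{-itp^2}$ is unitary on $\mathcal H^n$, (3.4) and density give (3.2). ∎

The metric (3.3) can be viewed as a modification of Samsonov's $LL^\dagger$ [10]. The invariant $R(p)^{-1}$ makes it bounded, and the finite rank term makes it invertible.

## 4 Solvable potentials from exponential seeds

### 4.1 Exponential-polynomial seeds

Put $e_k=e^{kx+ik^2t}$ for $k\in\mathbb C$. In this section each seed is a finite sum of functions $e_k$ with polynomial coefficients in $x$ and $t$. The values of $k$ that occur are called *exponents*. This class includes the multi-soliton, degenerate multi-soliton and rational potentials.

Let $E$ be the span of the seeds and all their $x$-derivatives, let $N=\dim E$, and let $m$ be the minimal polynomial of $\partial$ on $E$. The roots of $m$ are the exponents. At each time, $E$ is the solution space of $m(\partial)f=0$, so $\deg m=N$. Dividing $m(\partial)$ on the right by $L$ leaves a remainder of order less than $n$ that annihilates $K$, and is therefore zero. Thus

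$$
m(\partial)=\tilde LL, \tag{4.1}
$$

where $\tilde L$ is monic with coefficients in $C_b^\infty$. This factorisation is familiar from the theory of the KP hierarchy [16].

We need two estimates. Write $[f]_r=\sum_{j<r}|\partial^jf(x,t)|$.

**Lemma 2.** *Let $A(t)$ be a monic operator of order $r$ with coefficients in $C_b^\infty$, and suppose $\|A(t)\phi\|\ge c\|\phi\|$ on $\mathcal H^r$. Then the square integrable solutions of $A(t)^Tw=0$ satisfy $\|w\|\asymp\sup_x|w|\asymp\sup_x[w]_r$.*

The proof is in appendix A.

Fix a norm $|\cdot|$ on $E$. Let $T=\exp(x\partial+it\partial^2)$, which acts on $E$ as translation by $(x,t)$. Then $|Tf|\asymp[f]_N$. For $\lambda$ in the dual space $K^*$, put $w_\lambda=\sum_{j\le n}\lambda(u_j)w_j$.

**Lemma 3.** *For $f\in E$ and $\lambda\in K^*$,*

$$
[Lf]_{N-n}\asymp\operatorname{dist}(Tf,TK),\qquad [w_\lambda]_n\asymp\sup_{0\ne u\in K}\frac{|\lambda(u)|}{|Tu|}. \tag{4.2}
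$$

*Proof.* Since $L$ is monic and regular, $[f]_N\asymp[f]_n+[Lf]_{N-n}$. Adding a seed to $f$ leaves the second term unchanged and can make the first one vanish. This proves the first relation, and shows that $|Tu|\asymp[u]_n$ on $K$.

In (2.5) write $\sum_j\lambda(u_j)c_j=\sum_{l<n}B_l\partial^l\phi$. Comparing coefficients gives $B_{n-1}=w_\lambda$ and $B_{l-1}=a_lw_\lambda-\partial B_l$. Hence $\sum_l|B_l|\asymp[w_\lambda]_n$. For a seed $u$ we have $\lambda(u)=\sum_lB_l\partial^lu$, and the values $\partial^lu(x,t)$, $l<n$, are arbitrary. This proves the second relation. ∎

When no exponent lies on the imaginary axis, we split $E=E_+\oplus E_-$ according to the sign of $\operatorname{Re}k$. We write $u=u^++u^-$ and $K_\pm=K\cap E_\pm$.

**Theorem 3.** *Let $L$ be regular and reduced, with exponential-polynomial seeds.*

1. *If some exponent lies in $i\mathbb R$, then $H$ is not quasi-Hermitian.*
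2. *Otherwise (3.2) holds, and $w_\lambda\in L^2$ exactly when $\lambda$ vanishes on $K_+\oplus K_-$. Thus $d=n-\dim K_+-\dim K_-$. In this case $H$ is quasi-Hermitian if and only if the $2d$ Wronskian ratios $w_j$ and $Lu_j^+$, $j\le d$, are bounded on the $(x,t)$-plane. One may then take $\psi_j=Lu_j^+$ in (3.3).*

*Proof of part 2.* Since $|m(ik)|\asymp(1+|k|)^N$ for real $k$, equation (4.1) gives

$$
\|\phi\|\le C\|m(\partial)\phi\|_{-N}\le C'\|L\phi\|.
$$

This is (3.2). The transposed identity $m(-\partial)=L^T\tilde L^T$ gives the same lower bound for $\tilde L^T$.

If $\lambda(u)\ne0$ for some $u\in K_\pm$, then $[w_\lambda]_n$ is unbounded as $x\to\mp\infty$, by (4.2). So $w_\lambda\notin L^2$, by Lemma 2. If $\lambda$ vanishes on both spaces, then $|\lambda(u)|\le C|u^\pm|$ for either sign. At $t=0$ we have $|Tu|\ge ce^{c|x|}|u^\pm|$ for $\pm x\ge0$. Hence $w_\lambda$ decays exponentially.

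The function $u_j^+-\theta u_j=(1-\theta)u_j^+-\theta u_j^-$ is a Schwartz function of $x$. Therefore $Lu_j^+$ is a square integrable solution of the TDSE that differs from $\psi_j$ by an element of $\operatorname{Ran}L$. It can replace $\psi_j$ in (b). By (4.1), it satisfies $\tilde L(Lu_j^+)=0$. Lemma 2, applied with $A=L$ and with $A=(-1)^{N-n}\tilde L^T$, converts the $L^2$ bounds in (b) into pointwise bounds. Theorem 2 completes the argument.

*Proof of part 1.* Suppose that $H$ is quasi-Hermitian and that $m(iq)=0$ with $q$ real. By Theorem 2, we can write (2.8) as

$$
g=LGg+\sum_j(w_j,g)\psi_j,\qquad \|Gg\|\le C\|g\|.
$$

The functions $f_j=\tilde L\psi_j=m(\partial)(\theta u_j+r_j)$ are free $L^2$ solutions with smooth, compactly supported initial data. Apply $\tilde L$ to the decomposition of $g$, pair with a Schwartz function $z$, and take the supremum over $\|g\|=1$. This gives

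$$
\Big\|\tilde L^Tz-\sum_j(z,f_j)w_j\Big\|\le C\|m(-\partial)z\|.
$$

Take $z=e^{-iqx}\chi$ with $\chi=e^{-\varepsilon^2(x-y)^2}$ and $0<\varepsilon<1$, and put $b=\tilde L^Te^{-iqx}$. Every derivative of $\chi$ of positive order has norm $O(\varepsilon^{1/2})$, and $m(-\partial)e^{-iqx}=0$. Hence

$$
\Big\|\chi b-\sum_j(z,f_j)w_j\Big\|\le C\varepsilon^{1/2}, \tag{4.3}
$$

uniformly in $y$ and $t$. Letting $\varepsilon\to0$ at fixed $y$ and $t$ gives

$$
b=e^{-iq^2t}\sum_j\gamma_jw_j,\qquad\gamma_j=(e^{-iqx},f_j(0)).
$$

If $b$ vanished, $\partial-iq$ would be a left factor of $\tilde L$. Cancelling it in (4.1) would give a constant coefficient operator of order $N-1$ that annihilates $K$, and hence $E$. This is impossible, so some $\gamma_j$ is non-zero. Since $|(b,\psi_j)|=|\gamma_j|$, condition (b) yields $\|b(t)\|\ge c$.

By Lemma 2, for each $t$ we can choose $y$ with $|b(y,t)|\ge c'$. As $\partial b$ is bounded, $\|\chi b\|\ge c''$ independently of $\varepsilon$ and $t$. The free dispersive estimate gives

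$$
|(z,f_j)|\le\|z\|_{L^1}\|f_j(t)\|_{L^\infty}\le C\varepsilon^{-1}|t|^{-1/2}.
$$

Now (4.3) implies $c''\le C\varepsilon^{1/2}+C\varepsilon^{-1}|t|^{-1/2}$. This fails if we take $\varepsilon$ small and then $t$ large. ∎

### 4.2 A rank test for sums of exponentials

Now let $u_j=\sum_kc_{jk}e_k$ with constant coefficients, and suppose that no exponent lies in $i\mathbb R$. For each exponent $k$, regard the column $c_k=(c_{1k},\dots,c_{nk})$ as an element of $K^*$.

Let $\beta$ be real and different from all $\operatorname{Im}k$. The imaginary axis and the line $\operatorname{Im}k=\beta$ divide the complex plane into four quadrants, numbered anticlockwise from the upper right. Let $C_i$ be the span of the columns whose exponents lie in quadrant $i$. By Theorem 3, the left bound states correspond to the space

$$
\Lambda=(C_1+C_4)\cap(C_2+C_3),
$$

which does not depend on $\beta$.

**Theorem 4.** *A regular partner of this form is quasi-Hermitian if and only if, for every such $\beta$,*

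$$
C_1\cap C_3=C_2\cap C_4=\{0\},\qquad\Lambda\subset(C_1+C_3)\cap(C_2+C_4). \tag{4.4}
$$

*If (4.4) fails, then $\|U(t,0)\|+\|U(0,t)\|$ grows exponentially in at least one time direction.*

At most $N+1$ values of $\beta$ need to be checked.

*Proof.* Use the Euclidean norm in the basis $e_k$ of $E$. Then $T$ is diagonal, with entries of modulus $\exp[\operatorname{Re}k\,(x-2t\operatorname{Im}k)]$.

The lines $x=2t\operatorname{Im}k$ divide the $(x,t)$-plane into finitely many open sectors. In each sector the set $J$ of exponents whose entry has modulus greater than $1$ is fixed. Every sector contains a ray $x=2\beta t$, and every such ray lies in a sector. For $t>0$ the set $J$ consists of the exponents in quadrants 2 and 4. For $t<0$ it consists of those in quadrants 1 and 3.

Let $C',C''$ be the two corresponding column spaces, belonging to the right and left half-planes respectively. Let $P_J$ be the coordinate projection onto $J$. Throughout the sector,

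$$
|Tf|\ge|P_Jf|,\qquad|T(1-P_J)f|\le|f|. \tag{4.5}
$$

Along the ray these bounds improve by factors $e^{c|t|}$ and $e^{-c|t|}$ respectively.

Consider first $\lambda\in\Lambda$. If $\lambda\in C'+C''$, then $|\lambda(u)|\le C|P_Ju|$, and $w_\lambda$ is bounded in the sector by (4.2) and (4.5). Otherwise some seed has $P_Ju=0$ and $\lambda(u)\ne0$. Then $[w_\lambda]_n$ grows exponentially along the ray.

Consider next $Lu^+$. If $C'\cap C''=\{0\}$, there is a seed $u'$ on which the functionals in $C'$ take the same values as on $u$, and those in $C''$ vanish. Then $P_J(u^+-u')=0$, and $Lu^+$ is bounded in the sector by (4.2) and (4.5).

If instead $0\ne\lambda\in C'\cap C''$, choose $u$ with $\lambda(u)\ne0$. No such $u'$ exists, so $P_Ju^+\notin P_JK$. Along the ray,

$$
\operatorname{dist}(Tu^+,TK)\ge e^{c|t|}\operatorname{dist}(P_Ju^+,P_JK),
$$

so $[Lu^+]_{N-n}$ grows exponentially.

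Thus (4.4) is exactly the boundedness condition of Theorem 3. When it fails, Lemma 2 turns the pointwise growth into exponential growth of the $L^2$ norm of a left or right bound state. ∎

### 4.3 Examples

The following statements apply to every regular transformation with seeds of the stated form.

- **Real exponents.** Sums of exponentials with real non-zero exponents always give quasi-Hermitian partners. Indeed, either $C_1=C_2=\{0\}$ or $C_3=C_4=\{0\}$, and (4.4) follows. This covers the waveguides of [5, section 4.4], whose seeds combine hyperbolic functions. It also covers the complex-shifted $\operatorname{sech}^2$ well of [9] at zero field and constant shift, which was treated there with an unbounded imaginary translation.
- **Multi-solitons.** Take $u_j=e_{k_j}+\gamma_je_{-\bar k_j}$, with distinct $k_j$, $\operatorname{Re}k_j>0$ and complex $\gamma_j\ne0$. Then $C_1=C_2$ and $C_3=C_4$ are complementary. The partner is quasi-Hermitian for any velocities and phases.
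- **One-sided seeds.** If each $u_j$ lies in $E_+$ or in $E_-$, then $d=0$ and the partner is quasi-Hermitian. Polynomial factors are allowed here.
- **Polynomial seeds.** The only exponent is $0$, and reduction keeps the seeds polynomial. No partner of this kind other than $p^2$ itself is quasi-Hermitian.

For a concrete metric take $u=e^{4it}\cosh2x+\epsilon e^{it}\cosh x$ with $0<|\epsilon|<1$. Since $|u|\ge(1-|\epsilon|)\cosh2x$, the operator $L=\partial-u_x/u$ is regular. The potential is complex and has period $2\pi/3$ in time. Here $d=1$, and

$$
\psi=Lu^+=\frac{2e^{8it}+3\epsilon e^{5it}\cosh x+\epsilon^2e^{2it}}{2u},\qquad\rho^{-1}=L(1+p^2)^{-1}L^\dagger+|\psi\rangle\langle\psi|.
$$

The state $\psi$ is a guided mode of the kind found in [5]. The metric has the same period as the potential.

## 5 Deformed Pöschl-Teller wells

We now leave the exponential-polynomial class. Let $\mu$ be a complex measure on $[1,2]$ of total variation less than $1$, and take the single seed

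$$
u=e^{it}\cosh x+f,\qquad f(x,t)=\int e^{iqx-iq^2t}d\mu(q). \tag{5.1}
$$

Then $|u|\asymp\cosh x$, and the transformation is regular. For real $\mu$, the potential $V=-2\partial^2\ln u$ is $\mathcal{PT}$-symmetric in the sense that $\overline{V(-x,-t)}=V(x,t)$.

**Theorem 5.** *For all $t$ and $s$,*

$$
\|U(t,s)\|^2\asymp1+\Big|\int_s^t|f(0,\tau)|^2d\tau\Big|. \tag{5.2}
$$

*In particular, $H$ is quasi-Hermitian if and only if $f(0,\cdot)\in L^2(\mathbb R)$.*

*Proof.* If $\phi\in\mathcal H^1$ and $L\phi=g$, then $\phi(x)=-u(x)\int_x^\infty(g/u)\,dy$ for $x\ge0$. The analogous formula with an integral from $-\infty$ holds for $x\le0$. Both kernels are bounded by $Ce^{-|x-y|}$, so (3.2) holds. The left bound state $w=1/u$ is uniformly bounded in $L^2$.

At time $s$ decompose $g=L(s)\phi+b\,\theta'u(s)$ with $b=(w(s),g)$. Then $\|g\|\asymp\|\phi\|_1+|b|$. As in (2.7),

$$
U(t,s)g=L(t)\big(e^{-i(t-s)p^2}\phi+b\,r\big)+b\,\theta'u(t),
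$$

where $r$ is the integral in (2.7) taken from $s$ to $t$. It follows that $\|U(t,s)\|\asymp1+\|r\|_1$.

The term $e^{it}\cosh x$ contributes $e^{is}e^{-i(t-s)p^2}z-e^{it}z$ to $r$, where $z=\theta\cosh x-\frac12e^x$ is a Schwartz function. This contribution is bounded in $\mathcal H^1$.

Put $\Theta(k)=\int e^{-ikx}\theta'(x)\,dx$, so that $\Theta$ is a Schwartz function with $\Theta(0)=1$. The contribution $r_f$ of $f$ satisfies

$$
\sqrt{2\pi}\,e^{ik^2t}\,\hat r_f(k)=-\int(k+q)\,\Theta(k-q)\int_s^te^{i(k^2-q^2)\tau}d\tau\,d\mu(q). \tag{5.3}
$$

The inner integral has modulus at most $2/|k^2-q^2|$. For $k\notin[\frac12,3]$, the right side of (5.3) is therefore rapidly decreasing in $k$, uniformly in $t$ and $s$.

For $k\in[\frac12,3]$ we have $(k+q)\Theta(k-q)=2k+O(|k-q|)$. The right side of (5.3) then equals

$$
-2kF(k^2)+O(1),\qquad F(\omega)=\int_s^te^{i\omega\tau}f(0,\tau)\,d\tau.
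$$

Since $|F(\omega)|\le2/\operatorname{dist}(\omega,[1,4])$, the integral of $|F|^2$ outside $[\frac14,9]$ is bounded. Consequently

$$
1+\|r\|_1^2\asymp1+\int_{\mathbb R}|F(\omega)|^2d\omega,
$$

and Plancherel's theorem gives (5.2). ∎

A point mass $\mu$ gives a time-periodic well with $\|U(t,0)\|\asymp(1+|t|)^{1/2}$. This quantifies the instability found in part 1 of Theorem 3.

For slower growth, let $0<\alpha<1$ and choose a small positive $\mu$ such that

$$
f(0,\tau)=\epsilon\int_1^4e^{-i\omega\tau}(\omega-1)^{\alpha-1}(4-\omega)\,d\omega.
$$

The endpoint asymptotics of Fourier integrals [17, section 2.8] give $|f(0,\tau)|\sim3\epsilon\,\Gamma(\alpha)|\tau|^{-\alpha}$. Hence, for $|t|\ge2$,

$$
\|U(t,0)\|\asymp\begin{cases}|t|^{1/2-\alpha},&\alpha<1/2,\\ (\ln|t|)^{1/2},&\alpha=1/2,\\ 1,&\alpha>1/2.\end{cases}
$$

By the Riemann-Lebesgue lemma, each of these potentials converges uniformly to $-2\operatorname{sech}^2x$ as $t\to\pm\infty$. Thus $\mathcal{PT}$ symmetry, exact solvability and convergence to a Hermitian Hamiltonian do not together guarantee a bounded metric.

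## 6 Conclusions

We have characterised the regular time-dependent Darboux-Crum partners that possess a bounded Dyson map. For partners of the free particle, at any order and for arbitrary seeds, the map is given by (3.3) whenever it exists. It closes the commutative diagram with a Pöschl-Teller Hamiltonian that depends only on the number of bound states. For reduced exponential-polynomial seeds an imaginary exponent always rules out such a map, and for sums of exponentials the question is decided by linear algebra.

Two restrictions remain. Our results require bounded coefficients, so they do not cover the Hermite and Airy examples of [9] or its unbounded term $iE(t)x$. Also, for starting points other than the free particle, condition (a) of Theorem 1 still has to be verified case by case.

## Appendix A: Proof of Lemma 2

We use the local estimate

$$
[w]_r(x)\le C\|w\|_{L^2(x,x+1)}, \tag{A.1}
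$$

which holds for solutions of a monic equation of order $r$ with bounded coefficients. To see it, consider the interval $[x,x+\delta]$. By Gronwall's inequality, $w$ differs there from its Taylor polynomial of degree $r-1$ by at most $C\delta^r[w]_r(x)$. The root mean square of that polynomial is at least $c\delta^{r-1}[w]_r(x)$. A small fixed $\delta$ gives (A.1).

Estimate (A.1) implies $\sup|w|\asymp\sup[w]_r\le C\|w\|$, and also $w\in\mathcal H^r$. It remains to bound $\sup|w|$ from below.

Let $\|w\|=1$ and suppose that $\varepsilon=\sup|w|$ is small. Divide the line into $r+1$ intervals, each carrying mass $1/(r+1)$ of $|w|^2$. Each has length at least $1/((r+1)\varepsilon^2)$. Multiply $w$ by smooth cut-offs supported in these intervals and equal to $1$ at distance at least $1$ from their endpoints. We obtain functions $z_0,\dots,z_r$ with disjoint supports and

$$
\|z_i\|^2\ge\frac1{r+1}-2\varepsilon^2,\qquad\|A^Tz_i\|\le C\varepsilon.
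$$

Every $z$ in their span therefore satisfies $\|A^Tz\|\le C'\varepsilon\|z\|$.

The range of $A$ is closed, by the assumed lower bound, and has codimension at most $r$. So the span contains some $z\ne0$ with $\bar z=A\phi$ and $\|\phi\|\le\|z\|/c$. Then

$$
\|z\|^2=(A^Tz,\phi)\le\frac{C'\varepsilon}{c}\|z\|^2.
$$

Hence $\varepsilon\ge c/C'$, uniformly in $t$. ∎
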